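\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cox}{\mathcal R}
\newcommand{\cA}{\mathcal A}
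\newcommand{\cV}{\mathcal V}
\newcommand{\bb}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Ostr}{\Omega^{\mathrm{str}}}

\title[Cox rings of steep toric point blow-ups]
{Finite Generation of Cox Rings of Steep Toric Point Blow-Ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the blow-up of a complete toric variety at a general
point has finitely generated Cox ring, for all fans whose rays satisfy
an explicit open condition. Such fans exist in every dimension
$d\geq2$ and with every number $r>d$ of rays. In positive
characteristic the Cox ring is always finitely generated. In
characteristic zero it is finitely generated if and only if the
Fourier--Motzkin elimination of the rays satisfies a sign condition.
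It follows that, in every embedding dimension at least four, a
positive proportion of monomial curves have Noetherian symbolic Rees
algebra in all characteristics, and a positive proportion have one that
is Noetherian in positive characteristic only.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\K$ of arbitrary
characteristic. Let $X$ be a complete toric variety of dimension
$d\geq2$, with primitive ray generators $v_1,\ldots,v_r$, and let $e$
be the identity of the open torus. Our subject is the problem of
deciding, from the rays, whether the Cox ring $\Cox(\Bl_eX)$ is
finitely generated. This ring is a saturated Rees algebra of a lattice
ideal \cite{HKL}. When $X=\PP(a_0,\ldots,a_d)$, the ideal is the prime
$\p_a$ of the monomial curve $t\mapsto(t^{a_0},\ldots,t^{a_d})$, and
the problem becomes a case of Cowsik's question \cite{Cowsik}: is the
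symbolic Rees algebra
\[
        R_s(\p_a)=\bigoplus_{m\geq0}\p_a^{(m)}
\]
Noetherian?

Much of the existing theory is two-dimensional. Huneke \cite{Huneke}
and Cutkosky \cite{Cutkosky} gave criteria for weighted projective
planes, and Cutkosky showed that in positive characteristic a negative
curve other than the exceptional one forces finite generation.
Goto--Nishida--Watanabe \cite{GNW} found the first non-Noetherian
space monomial primes, which were used by Castravet--Tevelev \cite{CT}
for $\overline M_{0,n}$ and generalized by Gonz\'alez--Karu \cite{GK}.
When the negative curve has multiplicity one at $e$, the work of
Kurano--Nishida \cite{KN} and Inagawa--Kurano \cite{IK} gives a
necessary and sufficient condition in characteristic zero.

In higher dimension, Gonz\'alez--Karu \cite{GKhigher} and He \cite{He}
constructed weighted projective spaces for which finite generation
fails. On the positive side, Laface--Ugaglia \cite{LU} studied
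generation in Rees multiplicity one. They proved that for a fake
weighted projective space it holds exactly when the lattice ideal is a
complete intersection. Other results treat particular monomial curves
\cite{DCruzMasuti} and the graded algebras attached to particular
polytopes \cite{CrowleyPartida,KMT}. All these families impose exact
relations on the rays. We know of no earlier result that decides
finite generation, in either direction, on an open set of ray
configurations of dimension at least three.

We give a complete answer on such an open set. Fix a basis of the
lattice, write $v^{(j)}$ for the $j$-th coordinate of a vector $v$, and
define lists $\cV_j$ of vectors in $\Q^j$ by Fourier--Motzkin
elimination. Thus $\cV_d=(v_1,\ldots,v_r)$, and $\cV_{j-1}$ consists
of the vectors
\[
 \frac{v}{|v^{(j)}|}+\frac{w}{|w^{(j)}|},
 \qquad v,w\in\cV_j,\quad v^{(j)}>0>w^{(j)},
\]
with their last coordinate, which is zero, removed. The \emph{pivots}
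of $\cV_j$ are the last coordinates of its members. We call $X$
\emph{steep} if the basis can be chosen so that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item for each $k\leq d$, the last $k$ coordinates of any $k$ of the
      rays form a nonsingular matrix;
\item all pivots of $\cV_{d-1},\ldots,\cV_1$ have absolute value
      greater than $4d$.
\end{enumerate}
Both conditions are open. Every complete simplicial fan becomes steep
after a small perturbation of its rays and a diagonal rescaling of the
coordinates (Lemma~\ref{lem:exist}). In particular, all combinatorial
types of such fans occur.

\begin{maintheorem}\label{thm:main}
Let $X$ be a steep complete toric variety. If $\chr\K>0$, then
$\Cox(\Bl_eX)$ is finitely generated. If $\chr\K=0$, the following
conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Cox(\Bl_eX)$ is finitely generated;
\item for every $j$ with $3\leq j\leq d$, the list $\cV_j$ has exactly
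      one positive pivot or exactly one negative pivot.
\end{enumerate}
\end{maintheorem}

Condition (ii) is empty for surfaces, so the obstruction first appears
in dimension three. It arises as follows. To the polytope $P$ of a
divisor we attach a polytope $\Omega(P)$, whose points are the shapes
of certain boxes inscribed in $P$. The leading exponents at $e$ of
sections fill $\Omega(P)$ asymptotically, and finite generation
requires its vertices to be reached exactly. In positive
characteristic this is achieved by Frobenius. In characteristic zero,
the Taylor coefficients of a section reaching a vertex determine a
parallelepiped of that shape inside $P$. Condition (ii) says that such
parallelepipeds always exist.

The first application concerns monomial curves.

\begin{maintheorem}\label{thm:density}
For every $d\geq3$ there is $\delta>0$ such that, for all large $T$,
each of the following holds for at least $\delta T^{d+1}$ primitive
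vectors $a\in\{1,\ldots,T\}^{d+1}$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_s(\p_a)$ is Noetherian in every characteristic;
\item $R_s(\p_a)$ is Noetherian in every positive characteristic and
      is not Noetherian in characteristic zero.
\end{enumerate}
\end{maintheorem}

For instance, $a=(4577,4407,6787,2197)$ is of the second kind
(Example~\ref{ex:wps}). In Picard number one the criterion can be read
from a single simplex.

\begin{maincorollary}\label{cor:simplex}
Let $\chr\K=0$, let $X$ be a steep fake weighted projective space, and
let $P\subset\R^d$ be the simplex of an ample divisor. Then
$\Cox(\Bl_eX)$ is finitely generated if and only if, for every $j$,
the projection of $P$ to the first $j$ coordinates is a simplex.
\end{maincorollary}

By \cite[Theorem~3]{LU}, multiplicity-one generation for a projective
toric surface can be tested on its triples of rays. No test of this
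kind exists for finite generation on threefolds.

\begin{maincorollary}\label{cor:nonlocal}
Let $\chr\K=0$. There is a projective toric threefold $X$ with five
rays such that $\Cox(\Bl_eX)$ is not finitely generated, while
$\Cox(\Bl_eY)$ is finitely generated for every fake weighted
projective space $Y$ defined by four of these rays.
\end{maincorollary}

The constant $4d$ has not been optimized. Our method says nothing
about fans that are far from steep; in particular, it does not decide
whether the blow-up of $\PP(9,10,13)$ has a second negative curve.

Several ingredients have antecedents. The polytope $\Omega(P)$ is an
iterated Blaschke shaking of $P$. Compressions and projections of this
kind were used to bound multiplicities and Seshadri constants in
\cite{DJ,Ito,AmbroIto,OpenAI}. Lemma~\ref{lem:interior} is a
higher-dimensional form of the column count in \cite{KN}, and the
passage from a semigroup of leading exponents to the algebra is
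standard; see \cite{Anderson}.

Section~\ref{sec:boxes} contains the convex geometry.
Section~\ref{sec:sections} constructs sections and proves the positive
statements of Theorem~\ref{thm:main}. Section~\ref{sec:rigid}
establishes the obstruction in characteristic zero and completes the
proof. The applications are derived in Section~\ref{sec:wps}.

\section{Boxes, slices, and Fourier--Motzkin elimination}
\label{sec:boxes}

In this section we describe $\Omega(P)$ by inequalities and interpret
the sign condition of Theorem~\ref{thm:main}.

Fix $d\geq2$ and put $\lambda=4d\geq8$. For the sake of induction, we
consider finite lists $\cV=(v_1,\ldots,v_r)$ of vectors in $\Q^n$,
where $1\leq n\leq d$, which positively span $\R^n$. We call $\cV$
\emph{steep} if (S1) holds for $k\leq n$ and the pivots of
$\cV_{n-1},\ldots,\cV_1$ have absolute value greater than $\lambda$.
A \emph{$\cV$-polytope} is a possibly empty set
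\[
 P=P(b)=\{\xi\in\R^n:\langle v_i,\xi\rangle+b_i\geq0
        \text{ for all }i\},\qquad b\in\R^r,
\]
considered together with $b$. A prime denotes the removal of the first
coordinate, and the remaining coordinates keep their indices
$2,\ldots,n$. If $n\geq2$ and $\cV$ is steep, then so is $\cV'$, and
the slices $P_s=\{\xi':(s,\xi')\in P\}$ are $\cV'$-polytopes. We write
$e_j$ for the standard basis vectors and $|\alpha|$ for the sum of the
coordinates of $\alpha$.

Until the end of Section~\ref{sec:rigid}, the list $\cV$ is steep and
$P$ is a $\cV$-polytope.

\begin{definition}
A \emph{box} in $\R^0$ is a point. A box of \emph{shape}
$\alpha=(a,\alpha')\in\R^n_{\geq0}$ is a set
\[
        B=(\{s\}\times B^-)\cup(\{s+a\}\times B^+),
\]
where $B^-$ and $B^+$ are boxes of shape $\alpha'$. A point is
\emph{straight}, and $B$ is straight if $B^-$ is straight and $B^+$ is
a translate of $B^-$. We denote by $\Omega(P)$ the set of shapes of
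boxes contained in $P$, and by $\Ostr(P)$ the set of shapes of straight
boxes contained in $P$.
\end{definition}

The straight boxes of shape $\alpha$ are the sets
\begin{equation}\label{eq:straight}
 \bigl\{z+\tfrac12(\pm u_1\pm\cdots\pm u_n)\bigr\},
 \qquad u_j\in\alpha_je_j+\R e_{j+1}+\cdots+\R e_n.
\end{equation}
For $n\leq2$ all boxes are straight. The requirement that $2^n$ labeled
points form a box, or a straight box, of shape $\alpha$ in $P(b)$ is a
system of rational linear conditions on $\alpha$, $b$, and the points.
Hence $\Ostr(P)$ is convex, and the points can be chosen rational
whenever $\alpha$ and $b$ are rational.

\begin{lemma}\label{lem:omega}
There is a finite nonempty set of pairs $(c,\mu)\in\Q^n\times\Q^r$,
depending only on $\cV$, with
\[
        c_1=1,\qquad 0<c_{j+1}\leq\frac2\lambda\,c_j,
\]
such that the function
$\sigma_P(\alpha)=\min_{(c,\mu)}(\mu\cdot b-c\cdot\alpha)$ has the
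following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega(P)=\{\alpha\in\R^n_{\geq0}:\sigma_P(\alpha)\geq0\}$ and
      $\vol\Omega(P)=\vol P$.
\item Let $n\geq2$ and $\alpha=(a,\alpha')\in\Omega(P)$. Then
      $J(\alpha')=\{s:\alpha'\in\Omega(P_s)\}$ is a compact interval
      of length $a+\sigma_P(\alpha)$. If $s$ has distance $t$ from
      the nearer endpoint, then $\sigma_{P_s}(\alpha')\geq\lambda t$
      for $s\in J(\alpha')$, and
      $\sigma_{P_s}(\alpha')\leq-\lambda t$ otherwise. At the
      endpoints, $\sigma_{P_s}(\alpha')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue the elimination to a list $\cV_0$, and record each of its
members as a nonnegative combination $\sum\mu_iv_i$. We construct one
pair $(c,\mu)$ for each member. If $n=1$, then $P$ contains two points
at distance $a$ exactly when $a\leq b_i/|v_i|+b_k/|v_k|$ for all
$v_i>0>v_k$, as required.

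Let $n\geq2$. The elimination for $\cV'$ uses the same multipliers as
the first $n-1$ steps for $\cV$. So the pairs $(\hat c,\hat\mu)$ of
$\cV'$ correspond to the members of $\cV_1$, and
\[
 \sigma_{P_s}(\alpha')
 =\min\,(\hat\mu\cdot b+\kappa s-\hat c\cdot\alpha'),
\]
where $\kappa=\sum\hat\mu_iv_i^{(1)}$ is the corresponding pivot. We
have $|\kappa|>\lambda$, and both signs occur because $\cV$-polytopes
are bounded. The terms with $\kappa>0$ give lower bounds for
$s\in J(\alpha')$, and those with $\kappa<0$ give upper bounds.
Therefore $J(\alpha')$ contains two points at distance $a$ exactly
when
\[
 a+\Bigl(\frac{\hat c_+}{|\kappa_+|}+\frac{\hat c_-}{|\kappa_-|}\Bigr)
   \cdot\alpha'
 \leq
 \Bigl(\frac{\hat\mu_+}{|\kappa_+|}+\frac{\hat\mu_-}{|\kappa_-|}\Bigr)
   \cdot b
\]
for all pairs of terms with $\kappa_+>0>\kappa_-$. These inequalities
define the pairs $(c,\mu)$. The bounds on $c$ and assertion (ii)
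follow from $|\kappa|>\lambda$. Finally, Fubini's theorem gives
$\vol\Omega(P)=\int\vol\Omega(P_s)\,ds=\vol P$.
\end{proof}

\begin{proposition}\label{prop:signs}
The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega(P)=\Ostr(P)$ for every $\cV$-polytope $P$;
\item for $3\leq j\leq n$, one of the two signs occurs exactly once
      among the pivots of $\cV_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both hold for $n\leq2$, and we argue by induction on $n$. Let $\pi$
forget the last coordinate. We first make an observation. If one sign
occurs only once among the pivots of $\cV$, say at $v_1$, then
$\cV_{n-1}$ is obtained from $v_2,\ldots,v_r$ by rescaling and adding
multiples of $v_1$. It inherits (S1), so it is steep, and every
$\cV_{n-1}$-polytope is of the form $\pi(P)$.

Assume (ii), and let $\alpha\in\Omega(P)$. The points over which the
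fiber of $\pi|_P$ is nonempty and has length at least $\alpha_n$ form
a $\cV_{n-1}$-polytope $Q$, and $\pi(\alpha)\in\Omega(Q)$. By
induction, $Q$ contains a straight box of shape $\pi(\alpha)$. One
endpoint of each fiber lies on the hyperplane
$\langle v_1,\xi\rangle+b_1=0$. Lift the box to this hyperplane and
adjoin its translate by $\pm\alpha_ne_n$ into $P$. The result is a
straight box of shape $\alpha$ in $P$.

Now assume (i). We claim that $\cV'$ also satisfies (i). Every
$\cV'$-polytope is a slice $P_0$. Let $\alpha'\in\Omega(P_0)$. Since
straight boxes can be shrunk inside their convex hulls, we may
increase $\alpha_2$ until $\sigma_{P_0}(\alpha')=0$. Then $0$ is an
endpoint of $J(\alpha')$. If $a$ is the length of this interval, a
straight box of shape $(a,\alpha')$ in $P$ has one of its halves
$B^\pm$ in $P_0$. This proves the claim. If one sign occurs only once
in $\cV$, then (i) also passes to $\cV_{n-1}$, by the observation
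applied to shapes with $\alpha_n=0$. It is therefore enough to prove
(ii) for $n=3$.

Let $n=3$, and refer to the sign of $v^{(3)}$ as the sign of $v$. Let
$P$ be three-dimensional, with exactly three inequalities tight at
each vertex. By (S1), the function $\xi_1$ is not constant on any
edge, so it has a unique minimum $p^-$ and a unique maximum $p^+$. The
slices near $p^\pm$ are triangles. Among the three rays at $p^\pm$,
exactly one therefore has a sign different from the other two; call it
the \emph{base} of $p^\pm$. The corresponding side of each triangle is
the only segment on which $\xi_2$ attains its full range. For small
$t>0$, the slices at the endpoints of $J(t,0)$ are such triangles, of
width $t$ in the direction $\xi_2$. Let $a$ be the length of $J(t,0)$.
A straight box of shape $(a,t,0)$ shows that the two base sides are
parallel. By (S1),
\begin{equation}\label{eq:base}
        p^-\text{ and }p^+\text{ have the same base.}
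\end{equation}

By Carath\'eodory's theorem and (S1), some four rays positively span
$\R^3$. Choose $b$ so that $P$ is a tetrahedron with these normals and
all other inequalities are strict on $P$. If each sign occurred twice
among the four, a vertex would be determined by its base,
contradicting \eqref{eq:base}. So one of them, $v$, has a sign
different from the other three, and it is the base of $p^-$ and $p^+$.

Suppose that another ray $w$ of $\cV$ has the sign of $v$. The edge
$[p^-,p^+]$ is orthogonal to two of the four rays, so by (S1) it is not
orthogonal to $w$. Say $\langle w,p^-\rangle<\langle w,p^+\rangle$;
the other case is symmetric. Choose the constant term of $w$
generically so that its inequality cuts off $p^-$ but not $p^+$. The
new polytope has the same maximum, with base $v$, and its minimum lies
on the facet of $w$. By \eqref{eq:base} this minimum has base $v$.
This is impossible, since $v$ and $w$ have the same sign.
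\end{proof}

\section{Sections with prescribed leading exponent}
\label{sec:sections}

We now compare $\Omega(P)$ with the expansions at $e$ of Laurent
polynomials supported in $P$. We first treat exponents away from the
boundary of $\Omega(P)$, and then use them to correct approximate
sections on the boundary.

Let $V(P)\subseteq\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$ be spanned by the
monomials $x^\xi$ with $\xi\in P\cap\Z^n$. We expand its elements in
$\K[[y_1,\ldots,y_n]]$, where $y_j=x_j-1$. Write $[f]_\beta$ for the
coefficient of $y^\beta$, and call $\beta$ an \emph{exponent} of $f$
if $[f]_\beta\neq0$. Every $f\in V(P)$ has two expansions
\[
 f=\sum_{s\in\Z}x_1^sf_s=\sum_{\beta'}\phi_{\beta'}(x_1)\,y'^{\beta'},
 \qquad f_s\in V(P_s),\quad
 \phi_{\beta'}=\sum_s[f_s]_{\beta'}\,x_1^s.
\]
We use repeatedly that a nonzero Laurent polynomial in one variable,
supported in an interval of length $a$, has order at most $a$ at $1$.
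If equality holds, the interval is $[s,s+a]$ with $s\in\Z$ and the
polynomial is a multiple of $x^s(x-1)^a$.

For $f\neq0$, let $\nu(f)$ be its least exponent in the lexicographic
order that compares last coordinates first. Then
$\nu(fg)=\nu(f)+\nu(g)$ and $\ord_ef\leq|\nu(f)|$.

\begin{lemma}\label{lem:lex}
If $0\neq f\in V(P)$, then $\nu(f)\in\Omega(P)$.
\end{lemma}

\begin{proof}
The case $n=1$ was just recalled. Let $\nu(f)=(a,\alpha')$. If
$[f_s]_{\alpha'}\neq0$, then $\nu(f_s)=\alpha'$, so
$\alpha'\in\Omega(P_s)$ by induction. Since $\phi_{\alpha'}$ has order
$a$, two such $s$ are at distance at least $a$.
\end{proof}

We say that $\alpha$ is \emph{attained} on $P$ if some $f\in V(P)$ has
$\nu(f)=\alpha$ and $\ord_ef=|\alpha|$. For $\beta\in\N^n$, consider
the monomial ideal
\[
 \bb(\beta)=\bigcap_{j=1}^n(y_j,\ldots,y_n)^{\beta_j+\cdots+\beta_n}
 \subseteq\K[[y_1,\ldots,y_n]].
\]
We have $\bb(\beta)\bb(\gamma)\subseteq\bb(\beta+\gamma)$ and
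$\bb(\beta+e_2)\subseteq\bb(\beta+e_1)$. If $G\in\bb(\alpha)$ and
$[G]_\alpha\neq0$, then every series congruent to $G$ modulo
$\bb(\alpha+e_1)$ has least exponent $\alpha$ and order $|\alpha|$.
Thus $\alpha$ is attained as soon as such a $G$ lies in
$V(P)+\bb(\alpha+e_1)$.

\begin{lemma}\label{lem:interior}
Let $\beta\in\N^n$ and let $k\geq1$ be an integer. If
$\sigma_P(\beta)\geq k+1$, then
\[
        \bb(\beta)\subseteq V(P)+\bb(\beta+ke_1).
\]
\end{lemma}

\begin{proof}
Put $N=\beta_1+k$. Any $N$ consecutive powers of $x_1$ span
$\K[[y_1]]/(y_1^N)$, which settles the case $n=1$. Let $n\geq2$ and
$0\leq i<N$. The interval $J(\beta')$ has length at least $N+1$. By
Lemma~\ref{lem:omega}, the condition
\[
 \sigma_{P_s}(\beta'+ie_2)=\sigma_{P_s}(\beta')-i\geq2
\]
holds on an interval of length at least $N+1-2(i+2)/\lambda\geq N-i$,
and hence for $N-i$ consecutive integers $s$.

An element of $\bb(0,\beta'+ie_2)$ is congruent to a sum
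$\sum x_1^sh_s$ over these $s$, with $h_s\in\bb(\beta'+ie_2)$, modulo
$y_1^{N-i}\bb(0,\beta'+ie_2)\subseteq\bb(N,\beta')$. By induction,
$h_s\in V(P_s)+\bb(\beta'+(i+1)e_2)$. Therefore
\[
 \bb(0,\beta'+ie_2)\subseteq
 V(P)+\bb(0,\beta'+(i+1)e_2)+\bb(N,\beta').
\]
Combine these inclusions for $i=0,\ldots,N-1$, and use
$\bb(\beta)\subseteq\bb(0,\beta')$ and
$\bb(0,\beta'+Ne_2)\subseteq\bb(N,\beta')$.
\end{proof}

The next lemma allows $\alpha$ to lie on the boundary of $\Omega(P)$.
It says that approximations made separately on the slices can be
assembled with a loss of two orders of precision.

\begin{lemma}\label{lem:correct}
Let $n\geq2$, let $\alpha=(a,\alpha')\in\Omega(P)\cap\N^n$, and let $k$
be an integer with $3\leq k\leq\lambda/2$. Then
\[
        \bb(0,\alpha'+ke_2)\subseteq V(P)+\bb(\alpha+(k-2)e_1).
\]
\end{lemma}

\begin{proof}
If $a\leq2$, the left side lies in
$\bb(k,\alpha')\subseteq\bb(a+k-2,\alpha')$. Let $a\geq3$. Since
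$c_1=1$ and $c_2\leq2/\lambda$, we have
$\sigma_P(0,\alpha'+ke_2)\geq a-2k/\lambda\geq a-1$. By
Lemma~\ref{lem:interior}, the left side lies in
$V(P)+\bb(a-2,\alpha'+ke_2)$, which is contained in the right side.
\end{proof}

\begin{proposition}\label{prop:attain}
Suppose that $P$ contains a box $B\subset\Z^n$ of shape $\alpha$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chr\K=p>0$, then $q\alpha$ is attained on $qP$ for some
      power $q$ of $p$.
\item If $\chr\K=0$ and $B$ is straight, then $\alpha$ is attained on
      $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=(\{s\}\times B^-)\cup(\{s+a\}\times B^+)$. When $n\geq2$,
both $s$ and $s+a$ lie in $J(\alpha')$, so
\begin{equation}\label{eq:deep}
 \sigma_{P_{s+t}}(\alpha')\geq\lambda
 \qquad\text{for }t=1,\ldots,a-1.
\end{equation}

(i) We prove by induction on $n$ that
$y^{q\alpha}\in V(qP)+\bb(q\alpha+e_1)$ for some $q$. Applying
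Frobenius then gives
\begin{equation}\label{eq:frob}
        y^{q\alpha}\in V(qP)+\bb(q\alpha+3e_1)
        \qquad\text{for all large powers $q$ of $p$}.
\end{equation}
For $n=1$, use $x_1^s(x_1-1)^a\in V(P)$. For $n\geq2$, write
\[
 x_1^{qs}y^{q\alpha}
 =\sum_{t=0}^a(-1)^{a-t}\binom at x_1^{q(s+t)}\,y'^{q\alpha'}.
\]
For large $q$ and every $t$, we have
$y'^{q\alpha'}\in V(qP_{s+t})+\bb(q\alpha'+3e_2)$. For $t=0,a$ this
is \eqref{eq:frob} applied to $B^\pm$. For the other $t$ it follows
from \eqref{eq:deep} and Lemma~\ref{lem:interior}. The sum therefore
lies in $V(qP)+\bb(0,q\alpha'+3e_2)$, and so in
$V(qP)+\bb(q\alpha+e_1)$ by Lemma~\ref{lem:correct}. It remains to
note that $x_1^{qs}y^{q\alpha}\equiv y^{q\alpha}$ modulo
$\bb(q\alpha+e_1)$.

(ii) Let $B^+=B^-+w$. Define a power series recursively by
\[
        G_B=x_1^s\bigl(x_1x'^{\,w/a}-1\bigr)^a\,G_{B^-},
\]
where fractional powers are binomial series, the middle factor is $1$
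if $a=0$, and the series of a point is $1$. Then $G_B\in\bb(\alpha)$
and $[G_B]_\alpha=1$. We claim that
\[
        G_B\in V(P)+\bb\bigl(\alpha+(2d-2n+1)e_1\bigr).
\]
This suffices, because $n\leq d$. For $n=1$ we have $G_B\in V(P)$.
Let $n\geq2$ and put $k=2d-2n+3$, so that $3\leq k\leq\lambda/2$. Then
\[
 G_B=\sum_{t=0}^a(-1)^{a-t}\binom at x_1^{s+t}G_t,
 \qquad G_t=x'^{\,tw/a}G_{B^-}\in\bb(\alpha'),
\]
with $G_0=G_{B^-}$, and $G_a=G_{B^+}$ if $a>0$. Each $G_t$ lies in
$V(P_{s+t})+\bb(\alpha'+ke_2)$: by induction for $t=0,a$, and by
\eqref{eq:deep} and Lemma~\ref{lem:interior} otherwise. Now
Lemma~\ref{lem:correct} proves the claim.
\end{proof}

Let $n=d$ and suppose that the vectors $v_i$ are integral. Consider
the graded algebra
\[
 \cA=\cA(\cV)=\bigoplus_{(b,m)\in\Z^r\times\Z}\cA_{b,m},
 \qquad
 \cA_{b,m}=\{f\in V(P(b)):\ord_ef\geq m\}.
\]
If $\cV$ is the list of rays of $X$, then $\cA_{b,m}$ is the space of
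sections of $\sum b_iD_i-mE$ on $\Bl_eX$, where the $D_i$ are the toric
divisors and $E$ is the exceptional divisor. The Cox ring is the
quotient of $\cA$ obtained by setting the homogeneous units $x^\xi$,
$\xi\in\Z^d$, equal to $1$; see \cite[Section~1.4]{ADHL}. Lifts of
homogeneous generators of the Cox ring, together with these units,
generate $\cA$. Hence $\Cox(\Bl_eX)$ is finitely generated if and only
if $\cA$ is.

\begin{proposition}\label{prop:fg}
The algebra $\cA$ is finitely generated if $\chr\K>0$, or if
$\Omega(P)=\Ostr(P)$ for every $\cV$-polytope $P$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:omega} and~\ref{lem:lex}, the semigroup
$\Gamma=\{(b,m,\nu(f)):0\neq f\in\cA_{b,m}\}$ lies in the rational
polyhedral cone
\[
 C=\{(b,m,\alpha):\alpha\in\Omega(P(b)),\ m\leq|\alpha|\}.
\]
A rational point of $C$ comes from a rational box, which can be chosen
straight in the second case. After clearing denominators,
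Proposition~\ref{prop:attain} shows that a positive multiple of the
point lies in $\Gamma$. So finitely many elements of $\Gamma$ generate
the cone $C$. The semigroup algebra of the lattice points of $C$ is a
finite module over the subalgebra they generate, and hence so is
$\K[\Gamma]$. Thus $\Gamma$ is finitely generated.

Choose an element of $\cA$ for each generator of $\Gamma$. From any
$0\neq f\in\cA_{b,m}$ we can subtract a multiple of a product of these
elements so as to obtain zero or increase $\nu$. Since $\nu$ takes
finitely many values on $\cA_{b,m}$, the chosen elements generate
$\cA$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:interior}, every $\beta\in\N^d$ with
$\sigma_P(\beta)\geq2$ is attained. Together with
Lemma~\ref{lem:lex}, this gives
\[
 \lim_{k\to\infty}\frac{\dim\cA_{kb,km}}{k^d}
 =\vol\{\alpha\in\Omega(P(b)):|\alpha|\geq m\}
\]
over every field. The volume function of $\Bl_eX$ is therefore
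piecewise polynomial and independent of the characteristic, even when
finite generation depends on it.
\end{remark}

\section{Extremal sections in characteristic zero}
\label{sec:rigid}

Our aim here is the converse of Proposition~\ref{prop:fg}. We assume
$\chr\K=0$, and from now on coefficients and exponents refer to the
local parameters $y_j=\log x_j$. The first step is a version of
Lemma~\ref{lem:lex} for orders close to the total degree.

Call a weight $\omega\in\R^n$ \emph{admissible} if its $j$-th entry
lies in the interval $(1-\frac12\,3^{1-j},1]$ for every $j$. All
entries of such a weight lie in $(\frac12,1]$. Let $\ord_\omega f$ be
the minimum of $\omega\cdot\beta$ over the exponents of $f$.

\begin{lemma}\label{lem:weighted}
Let $\omega$ be admissible and let $\beta$ be an exponent of
$f\in V(P)$. Then
\[
 \omega_1\,\sigma_P(\beta)\geq\ord_\omega f-\omega\cdot\beta.
\]
In particular, the exponents of the lowest-degree form of $f$ lie in
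$\Omega(P)$.
\end{lemma}

\begin{proof}
For $n=1$, the assertion is that $\ord_ef$ does not exceed the length
of $P$. Let $n\geq2$, choose a pair $(c,\mu)$ computing
$\sigma_P(\beta)$, and put
\[
        \omega^*=\omega'-\omega_1c'.
\]
Since $0<c_{j+1}\leq3^{-j}$, the weight $\omega^*$ is admissible in
dimension $n-1$. For all $\gamma$ we have
$\omega_1\,c\cdot\gamma=\omega\cdot\gamma-\omega^*\cdot\gamma'$.

Let $\gamma'$ minimize $\omega^*$ among the exponents of all the
slices $f_s$, and let $\gamma_1$ be the order of $\phi_{\gamma'}$.
Then $\gamma=(\gamma_1,\gamma')$ is an exponent of $f$. By induction,
$\gamma'\in\Omega(P_s)$ whenever $[f_s]_{\gamma'}\neq0$. Thus
$\phi_{\gamma'}$ is supported in $J(\gamma')$, and
$\gamma\in\Omega(P)$. Therefore
\begin{equation}\label{eq:chain}
\begin{aligned}
 \omega_1\,c\cdot\beta
 &=\omega\cdot\beta-\omega^*\cdot\beta'
 \leq\omega\cdot\beta-\omega^*\cdot\gamma'\\
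 &=\omega\cdot(\beta-\gamma)+\omega_1\,c\cdot\gamma
 \leq\omega\cdot(\beta-\gamma)+\omega_1\,\mu\cdot b.
\end{aligned}
\end{equation}
The inequality follows from $\omega\cdot\gamma\geq\ord_\omega f$. For
the last assertion take $\omega=(1,\ldots,1)$.
\end{proof}

When equality holds, a straight box can be read from the coefficients
of $f$.

\begin{proposition}\label{prop:rigid}
Let $\omega$ be admissible, and let $\alpha$ be the unique exponent of
$f\in V(P)$ on which $\omega$ is minimal. If $\sigma_P(\alpha)=0$,
then $\alpha\in\Ostr(P)$.
\end{proposition}

\begin{proof}
Normalize $f$ so that $[f]_\alpha=1$. Define a row vector $h$ and an
upper unitriangular matrix $U$ by
\[
        h_l=[f]_{\alpha+e_l},\qquad
        U_{jl}=[f]_{\alpha-e_j+e_l}\quad(j<l),
\]
where a coefficient with a negative index is zero. We prove by
induction on $n$ that
\begin{equation}\label{eq:zu}
        z=hU^{-1},\qquad u_j=(\alpha_j+1)e_j-e_jU^{-1}
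\end{equation}
are rational vectors and that the box \eqref{eq:straight} lies in $P$.
Write $\alpha=(a,\alpha')$. We shall use the identity
\begin{equation}\label{eq:sinh}
 x_1^s(x_1-1)^a=\exp(\bar sy_1)\,\bigl(2\sinh(y_1/2)\bigr)^a
 =y_1^a+\bar s\,y_1^{a+1}+\cdots,
 \qquad\bar s=s+\frac a2.
\end{equation}
If $n=1$, then $P=[s,s+a]$ and $f=x_1^s(x_1-1)^a$, so $z=\bar s$ and
$u_1=a$.

Let $n\geq2$, and run the proof of Lemma~\ref{lem:weighted} with
$\beta=\alpha$. Since $c\cdot\alpha=\mu\cdot b$, inequality
\eqref{eq:chain} gives $\omega\cdot\gamma\leq\omega\cdot\alpha$, and
hence $\gamma=\alpha$. It follows that $\alpha'$ is the unique
$\omega^*$-minimal exponent among all slices. Moreover,
$\phi_{\alpha'}$ has order $a$ and is supported in the interval
$J=J(\alpha')$, whose length is $a$. Thus
\[
        J=[s,s+a],\qquad s\in\Z,\qquad
        \phi_{\alpha'}=x_1^s(x_1-1)^a.
\]
The two end slices $f_s$ and $f_{s+a}$ satisfy the hypotheses of the
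proposition for $\omega^*$ and $\alpha'$. After normalization, denote
their data by $h^-,U^-,z^-$ and $h^+,U^+,z^+$.

Let $\beta'$ be either $\alpha'+e_l$ with $l\geq2$, or
$\alpha'-e_j+e_l$ with $2\leq j<l$. We claim that $\phi_{\beta'}$ is
supported in $J$. Suppose that $\beta'$ is an exponent of $f_t$. Then
\[
 \omega^*\cdot\beta'-\ord_{\omega^*}f_t
 \leq\omega^*\cdot(\beta'-\alpha')\leq1.
\]
Lemma~\ref{lem:weighted} gives $\sigma_{P_t}(\beta')>-2$, and so
$\sigma_{P_t}(\alpha')>-3$. On the other hand,
$\sigma_{P_t}(\alpha')\leq-\lambda$ for integers $t\notin J$. This
proves the claim.

Let $o$ be the order of $\phi_{\beta'}$. The minimality of $\alpha$
gives $\omega_1(a-o)<\omega'\cdot(\beta'-\alpha')$. If
$\beta'=\alpha'-e_j+e_l$, the right side is less than
$\frac12<\omega_1$, so $o\geq a$. Hence
$\phi_{\beta'}=U_{jl}\,\phi_{\alpha'}$. Comparing the two extreme
coefficients, we find
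\[
        U^-_{jl}=U_{jl}=U^+_{jl}\qquad(2\leq j<l).
\]
If $\beta'=\alpha'+e_l$, the right side is at most $1<2\omega_1$, so
$o\geq a-1$. For $a\geq1$, the extreme coefficients then determine the
polynomial:
\[
        \phi_{\beta'}=x_1^s(x_1-1)^{a-1}(h_l^+x_1-h_l^-).
\]
Expanding as in \eqref{eq:sinh}, we obtain
\[
 U=\begin{pmatrix}1&h^+-h^-\\0&U^+\end{pmatrix},
 \qquad
 h=\Bigl(\bar s,\ \frac{h^++h^-}2+\bar s\,(h^+-h^-)\Bigr).
\]
These formulas also hold for $a=0$, where $J$ is a point and
$h^+=h^-$. Substitution in \eqref{eq:zu} yields
\[
 z=\Bigl(\bar s,\frac{z^++z^-}2\Bigr),\qquad
 u_1=(a,\,z^+-z^-),\qquad
 u_j=(0,u_j^\pm)\quad(j\geq2),
\]
where $u_j^-=u_j^+$ are the edge vectors for the end slices. The box
of $f$ is thus the union of the boxes of its two end slices, which lie
in $P$ by induction.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\chr\K=0$. If $\cA$ is finitely generated, then
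$\Omega(P)=\Ostr(P)$ for every $\cV$-polytope $P$.
\end{proposition}

\begin{proof}
First let $b$ be integral and $P=P(b)$ full-dimensional. The Veronese
subalgebra $\bigoplus_{k\geq0,\,m\in\Z}\cA_{kb,m}$ is finitely
generated \cite[Section~1.1.2]{ADHL}. Choose homogeneous generators
$g_i\in\cA_{k_ib,m_i}$; those with $k_i=0$ are constants. Let
$\Omega^*$ be the convex hull of the finitely many points $\beta/k_i$,
where $k_i>0$ and $\beta$ is an exponent of the lowest-degree form of
$g_i$. By Lemma~\ref{lem:weighted}, $\Omega^*\subseteq\Omega(P)$.

Let $f\in V(kP)$ have order $m$, and express $f\in\cA_{kb,m}$ as a
polynomial in the $g_i$. Taking the terms of degree $m$ expresses the
lowest-degree form of $f$ through those of the $g_i$. Its exponents
therefore lie in $k\Omega^*$. Since lowest-degree forms of elements of
$V(kP)$ span a space of dimension $\dim V(kP)$, we get
\[
        \#(kP\cap\Z^d)\leq\#(k\Omega^*\cap\Z^d)
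        \qquad\text{for all }k.
\]
Thus $\vol\Omega^*\geq\vol P=\vol\Omega(P)$, and $\Omega^*=\Omega(P)$.

Every nonzero vertex of $\Omega(P)$ is consequently of the form
$\beta/k_i$ as above. Since it is not the origin,
$\sigma_{k_iP}(\beta)=0$. Choose a linear form $\psi$ whose minimum on
$\Omega(P)$ is taken only at this vertex. For small $\varepsilon>0$,
rescale $(1,\ldots,1)+\varepsilon\psi$ to have largest entry $1$. The
resulting weight is admissible, and $\beta$ is its unique minimal
exponent in $g_i$. By Proposition~\ref{prop:rigid}, the vertex lies in
$\Ostr(P)$. This set is convex and contains $0$, so it equals
$\Omega(P)$.

By scaling, the same holds for rational $b$. For an arbitrary $b$ with
$P(b)\neq\varnothing$, choose rational vectors strictly decreasing to
$b$ in every coordinate. The corresponding polytopes are
full-dimensional and contain $P(b)$. They therefore contain straight
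boxes of any shape in $\Omega(P(b))$, and a limit of these boxes lies
in $P(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $\Cox(\Bl_eX)$ by $\cA$. Proposition~\ref{prop:fg}
gives finite generation in positive characteristic. In characteristic
zero, Propositions~\ref{prop:fg} and~\ref{prop:necessary} show that
finite generation is equivalent to $\Omega(P)=\Ostr(P)$ for all $P$.
By Proposition~\ref{prop:signs}, this is condition (ii).
\end{proof}

The vectors $v_i$ were nowhere assumed to be primitive. The theorem
therefore holds for $\cA(\cV)$ whenever $\cV$ is a steep list in
$\Z^d$.

\section{Fake weighted projective spaces and monomial curves}
\label{sec:wps}

We begin by showing that steep lists of both kinds exist. The
definitions of pivots and steepness apply without change to real
vectors.

\begin{lemma}\label{lem:exist}
Steep lists of $r$ vectors in $\R^d$ form an open set, invariant under
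positive rescaling of the vectors, on which the signs of all pivots
are locally constant. Every positively spanning list can be
approximated by rational lists that become steep when the $j$-th
coordinates are multiplied by $t^{d-j}$, for $t\gg0$. This operation
preserves the signs of the pivots.
\end{lemma}

\begin{proof}
Elimination is continuous where no pivot vanishes, and $\cV_{d-1}$ is
unchanged by positive rescaling of the $v_i$. This gives the first
assertion.

A pivot of $\cV_j$ has the form $\sum\mu_iv_i^{(j)}$, where
$\mu\neq0$ depends only on the coordinates with index greater than
$j$. We may therefore perturb the coordinates successively, from the
last to the first, avoiding finitely many hyperplanes at each step, so
that (S1) holds and no pivot vanishes. The rescaling preserves (S1)
and multiplies every pivot of $\cV_j$, for $j<d$, by $t$.
\end{proof}

For small $\varepsilon>0$, consider the positively spanning list
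\begin{equation}\label{eq:tower}
 v_0=-(e_1+\cdots+e_d),\qquad
 v_j=e_j-\varepsilon(e_{j+1}+\cdots+e_d)\quad(1\leq j\leq d).
\end{equation}
Here $\cV_j$ consists of positive multiples of the truncations of
$v_0,\ldots,v_j$. Its last member has positive pivot and all others
have negative pivot. By Lemma~\ref{lem:exist}, there is a nonempty
open set $\mathcal U_1$ of steep lists of $d+1$ vectors satisfying
condition (ii) of Theorem~\ref{thm:main}. If $d\geq3$, we can also
perturb the rays of $\PP^d$ so that each sign occurs at least twice
among their last coordinates. This yields a nonempty open set
$\mathcal U_2$ of steep lists of $d+1$ vectors violating (ii). We take
both sets to be invariant under positive scaling.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Regard a list $\cV=(v_0,\ldots,v_d)$ as a $(d+1)\times d$ matrix.
Suppose that it is integral and positively spanning, and that its
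maximal minors are coprime. Their absolute values form a primitive
vector $a$ with positive entries, and the columns form a basis of
$a^\perp\cap\Z^{d+1}$. The substitution
\[
        x^\xi\longmapsto\prod_iZ_i^{\langle v_i,\xi\rangle+b_i}
\]
identifies $\cA_{b,m}$ with the part of weighted degree $a\cdot b$ of
$\p_a^{(m)}\subseteq\K[Z_0,\ldots,Z_d]$. Hence $\cA(\cV)$ is a Laurent
polynomial ring over the extended symbolic Rees algebra of $\p_a$. It
is finitely generated if and only if $R_s(\p_a)$ is Noetherian;
compare \cite[Section~3]{KM}. By Theorem~\ref{thm:main}, matrices in
$\mathcal U_1$ give vectors of type (i), and matrices in
$\mathcal U_2$ give vectors of type (ii).

It remains to count. By Maze--Rosenthal--Wagner \cite{MRW}, the
proportion of integral $(d+1)\times d$ matrices in a large centered
cube whose maximal minors are coprime tends to
\[
        \rho=\prod_{k=2}^{d+1}\zeta(k)^{-1}.
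\]
This is the product over all primes $p$ of the proportions of matrices
of full rank modulo $p$. Let $W$ be a small cube in $\mathcal U_1$ or
$\mathcal U_2$, and let $W'$ be its complement in a centered cube
containing it. Sieving by finitely many primes shows that the upper
densities in $tW$ and in $tW'$ are both at most $\rho$. The density in
their union is $\rho$, so the density in $tW$ is also $\rho$. Thus
$tW$ contains asymptotically $\rho\vol(W)\,t^{d(d+1)}$ matrices with
coprime maximal minors.

If $W$ is small enough, no two distinct matrices in $tW$ differ by an
element of $\mathrm{GL}_d(\Z)$, since that element would be close to
the identity. They therefore give distinct vectors $a$. The entries
of these vectors are at most $Ct^d$ for a constant $C$. Taking
$t=(T/C)^{1/d}$ completes the proof.
\end{proof}

\begin{example}\label{ex:wps}
The vectors
\[
 (0,0,1),\qquad(169,-27,1),\qquad(0,13,-1),\qquad(-339,14,-1)
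\]
are the rays of $X=\PP(4577,4407,6787,2197)$, and they satisfy (S1).
Elimination gives
\begin{align*}
 \cV_2&=\bigl((0,13),\ (-339,14),\ (169,-14),\ (-170,-13)\bigr),\\
 \cV_1&=\Bigl(\frac{169}{14},\ -\frac{170}{13},\ -\frac{170}{14},\
        -\frac{339}{14}-\frac{170}{13}\Bigr).
\end{align*}
All these pivots exceed $12$ in absolute value, so $X$ is steep. The
list $\cV_3$ has two pivots of each sign. Hence $\Cox(\Bl_eX)$ is
finitely generated if and only if $\chr\K>0$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Suppose that the projection of $P$ to $\R^j$ is a simplex whose facet
normals are the $j+1$ members of $\cV_j$, and that $k$ of the pivots
are positive. Every pair of facets with opposite signs meets in a
ridge, and these ridges map to the facets of the projection to
$\R^{j-1}$. Different pairs give different facets, since the only
linear relation among the normals of a simplex has all its
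coefficients nonzero and of one sign. The projection therefore has
$k(j+1-k)$ facets, with normals $\cV_{j-1}$. It is a simplex exactly
when $k=1$ or $k=j$, which is automatic for $j=2$. By descending
induction on $j$, all projections are simplices if and only if
condition (ii) of Theorem~\ref{thm:main} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonlocal}]
Let $(v_0,v_1,v_2,v_3)$ be a rational steep list in $\R^3$ obtained
from \eqref{eq:tower}, so that only $v_3$ has positive last coordinate.
Repeating $v_3$ merely repeats members of $\cV_2$ and $\cV_1$. Hence
$(v_0,\ldots,v_4)$ is steep for a general rational vector $v_4$ close
to $v_3$. Let $X$ be defined by the star subdivision at $v_4$ of the
complete fan with rays $v_0,\ldots,v_3$. It is projective, and
$\cV_3$ has two positive and three negative pivots. By
Theorem~\ref{thm:main}, $\Cox(\Bl_eX)$ is not finitely generated.

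Four of the rays that include both $v_3$ and $v_4$ lie in an open
half-space, because $v_4$ is close to $v_3$. The only positively
spanning quadruples are therefore $(v_0,v_1,v_2,v_3)$ and
$(v_0,v_1,v_2,v_4)$. Each is steep with exactly one positive last
coordinate, so Theorem~\ref{thm:main} gives finite generation for both.
\end{proof}

\end{document}
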